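\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Conic maps]{On maps taking geodesics to conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Riemannian metrics of dimension at least three that admit a
nondegenerate map to a projective space taking geodesics to conics.
All of them are obtained from Jordan algebras by a single construction.
This extends Beltrami's theorem from lines to conics.
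\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $m\ge 3$.
An immersion $\Phi$ of $M$ into a real projective space $\P^N$ will be called a
\emph{conic map} if it takes every geodesic into a line or a nonsingular conic.
The map is not assumed to be isometric in any sense, and the case $N=m$,
in which $\Phi$ is a chart, is included.
If all geodesics go to lines, then $g$ has constant curvature by Beltrami's
theorem \cite{Be}. We prove the following counterpart for conics.

\begin{mainthm}
Let $\Phi:M\to\P^N$ be a conic map. Then, on some nonempty open subset of $M$,
either $\Phi$ is degenerate, or $g$ is a Jordan metric and $\Phi$ is a linear
projection of its canonical map.
Conversely, the canonical map of every Jordan metric is a conic map.
\end{mainthm}

Here are the definitions.
Let dots denote derivatives along the geodesic with initial velocity $v\in T_xM$.
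In an affine chart, the components of $\dot\Phi\wedge\ddot\Phi$ are cubic forms in $v$.
The map $\Phi$ is \emph{degenerate} if, at every point $x$, these forms have a
nonconstant common factor.
If they vanish identically, then we are in Beltrami's case.
Otherwise their greatest common divisor is linear or quadratic.
In the former case, all geodesics tangent to some hyperplane of $T_xM$ are straight.
In the latter case, the planes of all geodesics through $x$ share a line,
much as for the co-trivial maps of \cite{PT}.
We do not classify the metrics that admit only degenerate conic maps.

Let $J$ be a finite-dimensional real Jordan algebra with unit $e$.
Every $f\in J$ defines a linear vector field $\Lc_f$ on the space of pairs
$(y,\xi)\in J^*\times J^*$ by
\begin{equation}\label{e:L}
\Lc_f\,y(h)=y(f\circ h),\qquad \Lc_f\,\xi(h)=-\xi(f\circ h).
\end{equation}
Let $\Oc$ be an orbit of dimension $m+2$ of the group generated by the flows of these fields.
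Suppose that, at some point of $\Oc$, we have $y(e)=0$ and $\xi(e)<0$, and the form
$y(f\circ h)$ has $m+1$ positive squares and one negative square.
Near this point, the formula $G(dy(f),dy(h))=y(f\circ h)$ defines a Lorentzian
metric $G^{-1}$ on $\Oc$.
The hypersurface $y(e)=0$ is null, and its generators are trajectories of $\Lc_e$.
The tensor
$$
g=-2\,\xi(e)\,G^{-1}
$$
descends to a Riemannian metric on the $m$-dimensional space of generators.
We call it a \emph{Jordan metric}.
Its \emph{canonical map} sends a generator to the point $[y]\in\P(J^*)$.

Thus a metric with a nondegenerate conic map is real analytic on a dense open set,
and it is locally determined by finitely many constants.
Among the examples are the projective spaces over $\R$, $\C$ and $\mathbb H$, the Cayley plane,
the Bures metrics on density matrices, and the Maupertuis metrics of the Kepler problem
and of the harmonic oscillator.

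Maps taking lines to circles in the plane were described by Khovanskii \cite{Kh}.
Izadi \cite{Iz} proved that a metric in a domain of $\R^3$ whose geodesics are circles
has constant curvature, and Timorin \cite{TiK} treated K\"ahler metrics in $\R^4$.
Khovanskii asked what happens in higher dimensions, and for algebraic curves of a
given degree \cite[Section 3.2]{Iz}.
The Main Theorem answers this question in degree two, for nondegenerate maps in all
dimensions $m\ge 3$.
Maps from a flat plane that take lines to conics, or to plane curves, are the subject
of \cite{Ti,PT}. No results of these two papers are used
here.\footnote{The self-dual Togliatti map $[x^3:y^3:z^3:xyz]$ should be added to the
list in \cite{PT}. It takes lines to plane curves, since $ax+by+cz=0$ implies
$a^3x^3+b^3y^3+c^3z^3=3abc\,xyz$.}
Isometric immersions with plane geodesics were classified by Sakamoto \cite{Sa}.
Non-isometric maps with plane geodesics belong to Sinyukov's theory of almost geodesic
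maps \cite{Si,BMV}, where our degenerate maps have types $\pi_2$ and $\pi_3$.
For the general type $\pi_1$, the earlier work known to us gives differential equations
rather than a classification.

Several ingredients of the proof are borrowed.
The tensor $G$ on orbits of Euclidean Jordan algebras, and the related mechanical systems,
appear in \cite{Me,CJS}.
Mendes and Radeschi \cite{MR} use the inner product of gradients as a Jordan product.
Our Lemma \ref{l:jordan} is a form of the Tits--Kantor--Koecher construction, and
Section \ref{s:amb} is modelled on the ambient metric of Fefferman and Graham \cite{FG}.
The idea of exploiting rationality along each curve comes from \cite{Ti}.

\subsubsection*{Organization of the paper}
Section \ref{s:eq} attaches a third order differential equation to a conic map.
In Section \ref{s:poles}, we continue the metric along the complex conics and study its poles.
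The outcome is a rule for multiplying solutions of the equation.
In Section \ref{s:amb}, we extend the solutions to a formal ambient space, where they
become quadratic functions of time.
The Jordan algebra is constructed in Section \ref{s:desc}.
Section \ref{s:jord} contains the converse statement and examples.

\section{Conic maps and their equation}
\label{s:eq}
Until the end of Section \ref{s:desc}, we assume that $M$ is connected and that the
components of $\dot\Phi\wedge\ddot\Phi$ are coprime at every point.
This is an open condition.
Let $V$ be the space of functions on $M$ spanned by $1$ and the affine components of $\Phi$.
For $v\in T_xM$, set $K_v=\{f\in V: f=\dot f=\ddot f=0\}$.

\begin{lem}\label{l:div}
Let $R(f)$ be a form of degree $k$ in $v$ that is linear in $f\in V$ and vanishes on $K_v$
for an open set of vectors $v$.
Then $R(f)=R_2\ddot f+R_1\dot f+R_0f$ for unique forms $R_i$ of degree $k-i$.
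They are smooth in $x$ if $R$ is.
\end{lem}

\begin{proof}
By Cramer's rule, the $R_i$ exist as rational functions, whose denominators divide all
$3\times 3$ minors of the map $f\mapsto(f,\dot f,\ddot f)$. These minors are coprime.
Smoothness holds because the linear map $(R_i)\mapsto R$ is injective.
\end{proof}

Since the geodesics are plane curves, the lemma applies to $\dddot f$.
Hence there are a 1-form $a$, a quadratic form $q$ and a cubic form $W$ on $M$ such that,
with $\nabla=d+a$, all $f\in V$ satisfy $\nabla_s^3f+4q\nabla_sf+(2\dot q+W)f=0$.
Here $s$ is the arc length on a geodesic.
A plane curve is a conic exactly when its Laguerre--Forsyth invariant $W$ vanishes, so $W=0$.

We say that a function $u$ on $M$ is a \emph{solution of charge $j$} if
\begin{equation}\label{e:ode}
\nabla_s^3u+4q\nabla_su+2\dot q u=0,\qquad \nabla=d+ja,
\end{equation}
along all geodesics. A solution is determined by its 2-jet at one point.
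A \emph{projective parameter} $t$ on a geodesic is the ratio of two independent solutions
of $\ddot\omega+q\omega=0$.
Write $s_t=ds/dt$ and $w=\exp\int a$.
Equation \eqref{e:ode} says that
$$
\bar u=u\,w^j/s_t
$$
is a polynomial in $t$ of degree at most two.
Under M\"obius changes of $t$, the function $\bar u$ transforms as a vector field.
The form $a$ will eventually turn out to be closed.

\begin{lem}\label{l:noconf}
There is no 1-form $\lambda$ such that $(|dh|^2)\dot{}=\lambda(v)|dh|^2$ for all $h\in K_v$
and an open set of vectors $v$.
\end{lem}

\begin{proof}
Assume the contrary, fix $x$, and complexify.
On the space $\{f=\dot f=0\}$, the quadratic form $(|df|^2)\dot{}-\lambda|df|^2$ is divisible
by $\ddot f$. The quotient has degree $-1$ in $v$, and it is regular for $v$ outside a cone
of codimension at least two.
For a generic $f$ with $f(x)=0$, we restrict the quotient to the hyperplane
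$\{v:\dot f=0\}\cong\C^{m-1}$. By Hartogs' theorem it vanishes. Thus
$$
2\Hess f(v,\grad f)=\lambda(v)|df|^2\quad\text{whenever}\quad f(x)=df(v)=0.
$$
Let $v$ be a null vector. Take $f$ with $f(x)=0$, $\grad f=v$, and any $h$ with $h=\dot h=0$.
The identity for $f$ and the vector $\grad h$ gives $\Hess f(\grad h,v)=0$.
Its polarization for $f$, $h$ and the vector $v$ now gives $\ddot h=0$.
Hence $|v|^2$ divides $\dot\Phi\wedge\ddot\Phi$, a contradiction.
\end{proof}

\section{Poles along conics}
\label{s:poles}
Our goal in this section is the following statement.

\begin{thm}\label{t:prod}
After shrinking $M$, there are a 1-form $b$ and a function $\lambda$ on $M$ such that
$P(f,f)=|\nabla f-fb|^2+\lambda f^2$ is a solution of charge $2$ for every $f\in V$.
\end{thm}

\subsection{Rationality of the metric}
Let $Z$ be a small open set of oriented geodesics whose images are nonsingular conics.
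Choose $t$ and $w$ to depend smoothly on $z\in Z$.
Then $(z,t)$ are coordinates on an open part of the unit tangent bundle.
The contact form $\theta=g(v,\cdot)$ satisfies $\theta(\pd_t)=s_t$, and $d\theta$ is the
pullback of a symplectic form on $Z$.

A function is called \emph{rational} if it is rational in $t$, with complex coefficients
that are smooth in $z$.
We shrink $Z$, finitely many times, so that the zeros and poles we meet move smoothly and
have constant multiplicities. We also shrink $M$ so that it is covered by geodesics from $Z$.
An identity that is polynomial in $v$ and holds over $Z$ then holds for all $v$.

To study a point of the complex conic, we move it to $t=0$ by a M\"obius transformation.
\emph{Regular} will mean rational with no pole at $t=0$.
Choose $f_0\in V$ with $\bar f_0(0)\ne 0$, and use the affine coordinates $\vp_i=f_i/f_0$,
where $f_i\in V$. They are regular, and their $t$-derivatives do not all vanish at $0$.
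A \emph{conormal} is a covector $\eta=\sum\eta_i\,d\vp_i$ with rational coefficients such that
$\eta(\pd_t)=0$. It is regular if its coefficients are.

A conormal $\eta$ defines a vertical vector field $X$, which moves the unit vector $v$ in
the direction dual to $\eta$.
The equations $\iota_Xd\theta=\eta$ and $X\vp_i=0$ determine its $Z$-component and its
$\pd_t$-component, respectively.
Therefore $X$ is rational, and it is regular if $\eta$ is.
Set $\sigma=s_t\,g^{-1}$ and $\psi=X\log s_t$.
For a 1-form $\alpha$ on $M$, we have $X(\alpha(v))=\langle\alpha,\eta\rangle$, that is,
\begin{equation}\label{e:s1}
\sigma(\alpha,\eta)=(X-\psi)\,\alpha(\pd_t).
\end{equation}
Let $X$ act on covectors $\zeta=\sum\zeta_i\,d\vp_i$ through their coefficients. Then
\begin{gather}
(X-\psi)\,\sigma(\zeta,\tilde\zeta)=\sigma(X\zeta,\tilde\zeta)+\sigma(\zeta,X\tilde\zeta),
\label{e:s2}\\
\sigma(\zeta,\eta)=\sum\zeta_i\,X(\pd_t\vp_i)=-(X\zeta)(\pd_t)
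\quad\text{if $\zeta$ is a conormal}.\label{e:s3}
\end{gather}

\begin{lem}\label{l:rat}
The metric $g$ and the functions $s_t$, $w$ are rational.
If $\eta$ is regular, then $\psi$ and $X\log w$ are regular.
If, in addition, $ds=s_t\,dt$ has a pole at $0$, then $(X-\psi)(1/t)$ is regular.
\end{lem}

\begin{proof}
By \eqref{e:s3}, the form $\sigma$ is rational on conormals.
Hence the conormals have an orthogonal basis, which has $m-1\ge 2$ elements.
If $\eta$ and $\zeta$ are two of them, then $X\zeta$ is a conormal, and \eqref{e:s2} with
$\tilde\zeta=\zeta$ shows that $\psi$ is rational.
Then $\sigma(d\vp_i,\eta)$ is rational by \eqref{e:s1}, and $\sigma(d\vp_i,X\eta)$ is rational
by \eqref{e:s2}.
Since $X\eta$ is not a conormal, all of $\sigma$ is rational.
So are $s_t=\sigma^{-1}(\pd_t,\pd_t)$, the metric, and $w=\bar 1\,s_t$.

Let $\eta$ be regular. If $X$ is tangent to $\{t=0\}$, then $\psi$ is regular.
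If it is not, then every rational function killed by $X$ is regular.
This applies to the Christoffel symbols in $m$ generic coordinates $\vp_i$.
The geodesic equation $\vp_{tt}+\Gamma(\vp_t,\vp_t)=(s_{tt}/s_t)\vp_t$ then shows that $s_t$
has neither a zero nor a pole at $0$, and $\psi$ is regular again.
Also, $X\log w=X\log\bar f_0+\psi$.

Finally, let $s_t=c\,t^{-k}+\dots$ with $k\ge 1$.
By the above, $Xt=\nu t+\dots$, so that $\psi=X\log c-k\nu$ at $t=0$.
Write $\theta=s_t\,dt+\theta_Z$. The form $\theta_Z$ is rational, and $\pd_t\theta_Z=d_Zs_t$.
If $k=1$, this forces $d_Zc=0$.
If $k>1$, then $\theta_Z=t^{1-k}d_Zc/(1-k)+\dots$, and $\theta(X)=0$ gives $X\log c=(k-1)\nu$.
In both cases $\psi=-\nu$ at $t=0$, as required.
\end{proof}

\subsection{The form $b$}
The next lemma produces 1-forms on $M$ from divisors on the conics.

\begin{lem}\label{l:fatou}
Consider finitely many rational functions $\phi\,s_t^i\,w^j$, where $\phi$ is a function on $M$.
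Regard them as sections of $\Oc_{\P^1}(-2i)$.
Let $\delta$ be a binary form of degree $d\ge 1$ defining their common polar divisor.
Then the derivative of $\log(s_t\delta^{2/d})$ along geodesics is a 1-form on $M$.
\end{lem}

\begin{proof}
This derivative does not depend on the choice of $t$.
Fix $x$. On the geodesic with an arbitrary initial velocity $v$ and affine parameter $s$,
take $t=s+O(s^3)$.
Then the derivative at $v$ equals $-\frac 2d\sum 1/t_l$, where $t_l$ are the poles.
It is homogeneous of degree one in $v$.
Our functions have Taylor series in $\C[v][[t]]$, and these series are rational over $\C(v)$ by
Kronecker's criterion.
For the absolute value attached to any prime element of $\C[v]$, they converge in the open
unit disk, so that $|1/t_l|\le 1$.
Hence $\sum 1/t_l\in\C(v)$ is a polynomial, necessarily linear.
\end{proof}

The rational differential $ds$ on $\P^1$ has poles.
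We let $b$ be the 1-form that Lemma \ref{l:fatou} assigns to its polar divisor $\delta$.
For a solution $u$ of charge $j$, let $Y_u$ be the vector dual to $w^j(\nabla u-ub)$.
We regard it as a field of tangent vectors to $\P^N$ along the conic.

\begin{prop}\label{p:Y}
The field $Y_u$ is rational, and $\eta(Y_u)$ is regular for every regular conormal $\eta$.
On each conic from $Z$, there is a point $t_*$, independent of $u$, such that $Y_u$ has at most
a simple pole at $t_*$ and no other poles.
\end{prop}

\begin{proof}
We have $(\nabla u-ub)(\pd_t)=u\,(\bar u_t/\bar u-2\delta_t/(d\,\delta))$.
By Lemma \ref{l:rat}, $X\bar u=\chi\bar u$ with $\chi$ regular. Now \eqref{e:s1} gives
$$
\eta(Y_u)=(X-\psi-\chi)\,\bar u_t-\tfrac 2d\,\bar u\,(X-\psi)(\delta_t/\delta),
$$
which is regular by the same lemma. Since $\theta(Y_u)$ is rational, so is $Y_u$.
Thus, near $t=0$, the field $Y_u$ is the sum of $\rho\,\Phi_t$ and a regular field, where
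$\rho$ is a rational function.

Let $h\in V$ vanish on the conic and depend smoothly on $z$. Set $\eta=d(h/f_0)$, the
differential being taken with $h$ fixed.
The components of $Y_u$ are functions on $M$ multiplied by $w^j$.
Applying $X$ to $\eta(Y_u)$, we see that $(X\eta)(Y_u)$ is regular.
By \eqref{e:s3}, so is $\rho\,\sigma(\eta,\eta)$.
The function
$$
\bar f_0^2\,\sigma(\eta,\eta)=|dh|^2w^2/s_t
$$
is a vector field on $\P^1$ without poles, i.e., a quadratic polynomial.
It is nonzero for some $h$, because $m\ge 3$.
We have shown that it vanishes on the polar divisor of every $Y_u$.

If the last claim fails, then there are one or two fields $Y_u$ whose common polar
divisor $\delta_2$ has degree two on an open subset of $Z$.
Along the geodesics of this subset, every $|dh|^2$ is a constant multiple of $s_t\delta_2w^{-2}$.
Lemma \ref{l:fatou} applies to the components $\bar f_0^2\,Y_u(f/f_0)$, and we obtain a
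contradiction with Lemma \ref{l:noconf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prod}]
Regard $P$ as a bilinear form on $V$, and set $\bar P=Pw^2/s_t$.
At a point where $k\in V$ vanishes,
\begin{equation}\label{e:PY}
\bar P(f,k)=\bar f_0\,Y_f(k/f_0).
\end{equation}
By Proposition \ref{p:Y}, the function $\bar P(f,h)$ is a quadratic polynomial if $h$ vanishes
on the conic. Substitute $P(f,f)$ into the left-hand side of \eqref{e:ode}.
By Lemma \ref{l:div}, applied twice, the result is a quadratic form in $f$, $\dot f$, $\ddot f$
with polynomial coefficients. It has degree three in $v$.
Hence it does not contain $\ddot f^2$, and the coefficient of $\dot f\ddot f$ is a function on $M$.
We choose $\lambda$ to make this coefficient zero.

By \eqref{e:PY} and Proposition \ref{p:Y}, near any point of the complex conic,
$$
\bar P(f,f)=c_2\bar f_t^2+c_1\bar f\bar f_t+c_0\bar f^2+\text{(a regular form)}.
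$$
Since $\bar P_{ttt}$ contains neither $\bar f_{tt}^2$ nor $\bar f_t\bar f_{tt}$, the functions
$6\pd_tc_2+3c_1$ and $6\pd_t^2c_2+9\pd_tc_1+6c_0$ are regular.
If $c_2$ has a pole, then $c_1$ has a multiple pole.
By \eqref{e:PY}, so does $Y_f$ when $\bar f=1$, which is impossible.
Hence all $c_i$ are regular, and $\bar P(f,f)$ is a quadratic polynomial.
\end{proof}

\section{The ambient Hamiltonian}
\label{s:amb}
Let $\widehat M$ have coordinates $x\in M$, $r>0$, $w>0$, and a formal variable $e$.
Functions on $T^*\widehat M$ are polynomials in the momenta $p$, $p_r$, $p_w$, $p_e$, whose
coefficients are formal power series in $e$.
Our sign convention is $\{p_i,x_j\}=\delta_{ij}$.
Set $\kappa=wp_w$, $v=p+\kappa a$, and
\begin{equation}\label{e:H}
H=\frac{|v|^2-1}{2r}-\frac{2e\,q(v)}{r^2}+rp_rp_e+\frac{ep_e^2}{2}.
\end{equation}
We write $F'=\{H,F\}$. Then $e'=rp_r+ep_e$ and $e''=H$.
The eigenvalues of $\{e',\cdot\}$ and $\{\kappa,\cdot\}$ are called \emph{weight} and \emph{charge}.
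We will correct $H$ by even polynomials of degree at most two in the momenta that have weight
$-1$, charge $0$, and do not involve $p_e$.
This preserves the formulas for $e'$ and $e''$.

Write $H=\frac12G+U$, where $G$ is a quadratic form in the momenta and $U$ is a function.
For functions $f$, $h$ of weight one on $\widehat M$, set $f\circ h=\{f',h\}=G(df,dh)$. We have
\begin{equation}\label{e:br}
\begin{gathered}
\{e,f\}=0,\quad \{e,f'\}=-f,\quad \{e,f''\}=-f',\quad \{e,f'''\}=0,\\
\{e',f^{(k)}\}=(1-k)f^{(k)}.
\end{gathered}
\end{equation}

Let $I$ be the ideal $(e,e',e'',\kappa)$, and let $\Sigma$ be its zero set.
The ideal $I$ is closed under the bracket.
On $\Sigma$, Hamilton's equations say that $x$ moves along a geodesic, $s_t=1/r$,
$w=\exp\int a$, and $\omega=r^{-1/2}$ satisfies $\ddot\omega+q\omega=0$.
So the time $t$ is a projective parameter, and $rw^ju=\bar u$ along trajectories.
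Consequently, a function $h=rw^ju+O(e)$ satisfies $h'''\in I$ if and only if $u$ is a solution
of charge $j$.

From now on, we identify $f\in V$ with the function
$$
w\Bigl(rf-e\langle b,\nabla f\rangle+\tfrac12e(|b|^2+\lambda)f\Bigr)
$$
of weight one and charge one. Then $f\circ f=rw^2P(f,f)+O(e)$.
By Theorem \ref{t:prod}, both $f'''$ and $(f\circ f)'''$ lie in $I$.

\begin{thm}\label{t:amb}
One can correct $H$, and add terms of order $O(e^2)$ to the elements of $V$, so that $f'''=0$
for all $f\in V$. The corrected Hamiltonian satisfies
\begin{equation}\label{e:H0}
H=\frac{|v|^2-1+\mu(\kappa-rp_r)^2}{2r}+rp_rp_e+O(e),
\end{equation}
where $\mu$ is a function on $M$.
If $a=0$, then $H$ can be chosen independent of $\kappa$.
\end{thm}

We will say that \emph{$(*_n)$ holds} if $f'''\in I^n$ for all $f\in V$, and will pass from
$(*_n)$ to $(*_{n+1})$. Formula \eqref{e:H0} will hold at every step.

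\subsection{Two identities}
Let $h$ be a function of weight one and fixed charge with $h'''\in I^n$.
The class $R$ of $h'''$ in $I^n/I^{n+1}$ is a form of degree $n$ in $e$, $e'$, $e''$, $\kappa$,
whose coefficients are functions on $\Sigma$.
The function $h'''$ is odd and at most cubic in the momenta.
Dividing it by $H$, we see that the coefficient of $e^i(e')^j(e'')^k\kappa^l$ has degree at most
$3-j-2k-l$ in $(v,p_e)$, and has the same parity as this number. Set
$$
B=\pd_{e''}R,\qquad C=\pd_{e'}R,\qquad D=\pd_eR,\qquad E=\pd_\kappa R .
$$
For $f\in V$, formulas \eqref{e:br} give, in $I^{n-1}/I^n$,
\begin{gather*}
\{h''',f\}=Bf'+(C+E)f,\qquad \{h''',f'\}=Bf''+Ef'-Df,\\
\{h''',f''\}=(E-C)f''-Df'.
\end{gather*}
Differentiate $2h\circ f=\{h',f\}+\{f',h\}$ three times, and $\{h,f\}=0$ five times. We get
\begin{equation}\label{e:SA}
2(h\circ f)'''=S(h,f)+S(f,h),\qquad A(h,f)=A(f,h),
\end{equation}
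where
\begin{align*}
S(h,f)&=\{h''',f\}'+\{h''',f'\}\\
&\equiv 2Bf''+(B'+C+2E)f'+(C'+E'-D)f,\\
A(h,f)&=\{h''',f\}''+3\{h''',f'\}'+6\{h''',f''\}\\
&\equiv 5(B'-C+2E)f''+(B''+2C'+5E'-9D)f'\\
&\qquad+(C''+E''-3D')f.
\end{align*}
The classes of $S(f,h)$ and $A(f,h)$ vanish in two situations:
\begin{enumerate}
\item[(i)] if $(*_{n+1})$ holds;
\item[(ii)] along a trajectory on which $h$ vanishes, if $h\in V$ and $(*_n)$ holds.
\end{enumerate}
In both situations, $A(h,f)\equiv 0$ for all $f\in V$, and hence
\begin{equation}\label{e:CD}
C=B'+2E,\qquad D=\tfrac13B''+E'.
\end{equation}

\begin{lem}\label{l:E}
Assume $(*_2)$, and let $h'''\in I$. Take $n=1$ in the notation above.
Along a trajectory lying over a geodesic from $Z$, the function $E$ is a constant multiple of
$(t-t_*)^{-4}$ $($a constant, if $t_*=\infty)$.
\end{lem}

\begin{proof}
Choose functions $\ell(t)$, $\rho(t)$ with $3\ell'=B$ and $\rho'''=E$.
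By \eqref{e:SA} and \eqref{e:CD}, for all $k\in V$,
$$
2h\circ k=\ell k+\rho'k-\rho k'+\text{(a quadratic polynomial in $t$)}.
$$
This formula is M\"obius covariant if $\rho$ is regarded as a vector field.
Write $h=rw^ju+O(e)$. At a zero of $k$, we have $h\circ k=\bar f_0\,Y_u(k/f_0)$ by \eqref{e:H0}.
By Proposition \ref{p:Y}, the vector field $\rho\,\pd_t$ is rational, and its only possible pole
is a simple pole at $t_*$. It remains to differentiate three times.
\end{proof}

Let $n\ge 2$. If $\vp$ is a function on $\widehat M$, then the coefficient of $e^{n-2}e'e''$ in
$(e^n\vp)'''$ is $3n(n-1)\vp$.
Thus we can \emph{normalize} $h$, that is, add $e^n\vp$ to it so that $\pd_{e'}B=0$.

\begin{lem}\label{l:impr}
Let $n\ge 2$, and let $h$ be normalized. Then $R=0$ in situations {\rm(i)} and {\rm(ii)}.
\end{lem}

\begin{proof}
The commutators of $\pd_{e''}$ and $\pd_{e'}$ with the prime are $\pd_{e'}$ and $\pd_e$,
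respectively, while $\pd_e$ and $\pd_\kappa$ commute with it.
We know that $\pd_{e''}B=\pd_{e'}B=0$. Set $\gamma=\pd_\kappa E$.
Applying $\pd_{e''}$ and $\pd_\kappa$ to the first equation of \eqref{e:CD}, and then to the
second one, we get
$$
\pd_\kappa B=0,\qquad \pd_{e'}E=2\gamma,\qquad \pd_eB=3\gamma,\qquad \pd_eE=\gamma'.
$$
Thus $B$ and $\gamma$ involve only $e$ among the four variables, and
$\pd_e\gamma=\pd_\kappa\gamma'=0$.
Since $\gamma$ is a form of degree $n-2$, it vanishes for $n\ge 3$.

If $n=2$, then the coefficient of $\kappa$ in $(h\circ f)'''$ is $2\gamma f'+\gamma'f$.
By Lemma \ref{l:E}, these functions of $t$ span a space of dimension at most one.
If $\gamma(t_1)\ne 0$, then $f=t-t_1$ and $f=(t-t_1)^2$ give two independent functions.
So $\gamma=0$ in this case too.
Now all partial derivatives of $B$ and $E$ vanish. Hence $B=E=0$, and $C=D=0$ by \eqref{e:CD}.
\end{proof}

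\subsection{Proof of Theorem \ref{t:amb}}
Assume $(*_n)$, and let $R(f)$ be the class of $f'''$.
If $n\ge 2$, normalize all $f\in V$. By Lemma \ref{l:impr}, $R(h)=0$ for $h\in K_v$.
This is also true for $n=1$: since $(h\circ f)'''\in I$, we have $B=C+2E=0$, and
\eqref{e:CD} applies.
Homogenizing in $v$ and using Lemma \ref{l:div}, we obtain
$$
R(f)=R_2f''+R_1f'+R_0f,
$$
where $R_i$ has degree at most $3-i$ in the momenta.
Let $B_i$, $C_i$, $D_i$, $E_i$ be the partial derivatives of $R_i$; thus $B_2=0$.
Let $S_{ij}$ be the coefficient of $f^{(i)}f^{(j)}$ in the class of $S(f,f)=(f\circ f)'''$.
Then $S_{21}=3B_1+C_2+2E_2$.

\smallskip
\emph{Step 1: we can make $R_2=B_1=0$.}
Adding $Q\in I^{n+1}$ to $H$ changes $R(f)$ by $\{Q,f\}''+\{Q,f'\}'+\{Q,f''\}$.
Each of $B_1$, $C_2$, $E_2$ is $e^{n-1}$ times a function of $(x,r)$.
For a function $\alpha(x,r)$ of the appropriate weight, the following corrections add to
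$(B_1,C_2,E_2)$ the indicated multiples of $\alpha e^{n-1}$:
$$
\begin{array}{ll}
H\mapsto H+\alpha e^nH|_{p_e=0}:& (-n,\,3n,\,0),\\
H\mapsto H+\alpha e^{n-1}(\kappa-rp_r)^2:& (-2,\,-6,\,6),\\
f\mapsto f+\alpha e^nf:& (3n,\,3n,\,0).
\end{array}
$$
So we can make $B_1=C_2=E_2=0$.
If $n=1$, then $S_{21}=0$, and the first two corrections suffice.
Now $R_2=e^n\omega$, where $\omega$ is linear in the momenta.
It does not involve $p_e$, because $\{e,f'''\}=0$.
Adding $-\frac13e^n\kappa\omega$ to $H$ removes $R_2$ and does not change $B_1$.

Set $T=C_1+E_1$. We now have
\begin{gather*}
S_{20}=2B_0+C_1+E_1,\qquad S_{11}=B_0+C_1+2E_1,\\
S_{10}=B_0'+2C_0+3E_0+T'-D_1,\qquad S_{00}=C_0'+E_0'-D_0.
\end{gather*}
The coefficients of $h'f''$ and of $hf''$ in the identity $A(h,f)=A(f,h)$ give
$$
4B_0-7C_1+5E_1=0,\qquad 5B_0'-6C_0+9E_0-2T'+3D_1=0.
$$
Solving these linear equations, we find
\begin{gather}
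\begin{gathered}
30B_0=19S_{20}-12S_{11},\qquad 10C_1=S_{20}+2S_{11},\\
30E_1=18S_{11}-11S_{20},
\end{gathered}\label{e:sol1}\\
18E_0=3S_{10}-8B_0'-T',\qquad 12C_0=3S_{10}+2B_0'-5T'+6D_1.\label{e:sol2}
\end{gather}

\emph{Step 2: all $S_{ij}$ vanish.}
For $n=1$, this is Theorem \ref{t:prod}: our corrections change neither the flow on $\Sigma$
nor the restriction of $f\circ f$ to $e=0$.

Let $n\ge 3$. By Lemma \ref{l:impr}, applied to $f\circ f$ and $n-1$, we have
$S(f,f)\equiv(e^{n-1}\vp)'''$.
Here $\vp$ is proportional to a coefficient of $S(f,f)$ of degree zero in the momenta, so that
$\vp=\alpha f^2$. Then $6\alpha e^{n-1}=S_{21}=0$, as needed.

Let $n=2$, and let $B$, $E$ refer to $h=f\circ f$. By \eqref{e:CD},
$$
S(f,f)\equiv Be''+(B'+2E)e'+(\tfrac13B''+E')e+E\kappa.
$$
By Lemma \ref{l:E}, along a trajectory, $E$ is proportional to a constant quadratic form on the
space of quadratic polynomials $f$.
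For degree reasons, it contains no term $(f'')^2$ at any $t$, so it vanishes on squares.
Hence $E=\nu(2ff''-(f')^2)$.
Again for degree reasons, $B=\alpha ff'+45\beta f^2$, and $\alpha e=S_{21}=0$.
With $\Lambda=\nu(\kappa+2e')+\nu'e$, this gives
$$
S_{20}=30\beta e+2\Lambda,\qquad S_{11}=30\beta e-\Lambda,\qquad S_{10}=90\beta e'+60\beta'e.
$$
By \eqref{e:sol1}, $C_1=9\beta e$ and $E_1=7\beta e-\frac43\Lambda$.
The equality $\pd_\kappa C_1=\pd_{e'}E_1$ forces $\nu=0$.
Then $B_0=E_1=7\beta e$ and $T=16\beta e$. By \eqref{e:sol2},
$$
\pd_{e'}E_0=\frac{270-56-16}{18}\,\beta=11\beta,\qquad
\pd_\kappa C_0=\tfrac12\pd_\kappa D_1=\tfrac12\pd_eE_1=\tfrac72\beta.
$$
These two derivatives are equal, so $\beta=0$.

\smallskip
\emph{Step 3: we can make $R=0$.}
By \eqref{e:sol1}, $B_0=C_1=E_1=0$.
Thus $R_1=e^n\tilde q$, where $\tilde q$ is a quadratic form in $p$; it does not involve $p_e$
because $\{e,f'''\}=0$.
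Adding $e^{n+1}\tilde q/(2n+2)$ to $H$ removes $R_1$ and keeps $R_2=0$.
Step 2 applies again. Now \eqref{e:sol1}, \eqref{e:sol2} and $S_{00}=0$ give
$B_0=C_0=E_0=D_0=0$. This proves $(*_{n+1})$.

The corrections made at the $n$-th step are divisible by $e^{n-1}$, so they converge formally.
In the limit, $f'''=0$.

Finally, suppose that $H$ is independent of $\kappa$ at the start of a step.
Then all $E_i$ vanish, and the second correction in the table is not used.
The correction $-\frac13e^n\kappa\omega$ makes $E_1=\frac23ne^{n-1}\omega$.
We have shown that $E_1=0$ at that stage, so $\omega=0$, and $H$ remains independent of $\kappa$.
\qed

\section{Description of conic maps}
\label{s:desc}
Let $H$ be as in Theorem \ref{t:amb}.
Let $J_j$ be the space of functions $h$ on $\widehat M$ of weight one and charge $j$ such that
$h'''=0$. Then $e\in J_0$ and $V\subset J_1$.

\begin{lem}\label{l:jordan}
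The space $\bigoplus J_j$ is a graded Jordan algebra with product $\circ$ and unit $e$.
Moreover, $\{f',h''\}=-(f\circ h)''$.
\end{lem}

\begin{proof}
The space is closed under $\circ$ by \eqref{e:SA}, and $e\circ h=\{e',h\}=h$.
The last formula follows from $2(f\circ h)''=\{f'',h'\}+\{h'',f'\}$ and $\{f,h\}'''=0$.
Let $u=f\circ f$, so that $u'=\{f'',f\}$ and $u''=\{f'',f'\}$.
By the Jacobi identity, $\{f',u'\}=\{f,u''\}+\{f'',u\}$.
Hence $0=\{f,u\}''=3\{f',u'\}$.
Thus the operators of multiplication by $f$ and by $f\circ f$ commute, which is the Jordan identity.
\end{proof}

Suppose that $h=e^n\vp+\dots\in J_j$, where $n\ge 1$.
The coefficient of $e''$ in $h'''$ shows that $\vp=0$ if $n\ge 2$, and that $\vp'=0$ on $\Sigma$
if $n=1$.
Therefore, if $j\,da\ne 0$, the elements of $J_j$ are determined by their restrictions to $e=0$.

\begin{prop}\label{p:closed}
The form $a$ is closed.
\end{prop}

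\begin{proof}
Assume the contrary, and shrink $M$ so that $F=da$ vanishes nowhere.

We first show that $\det G$ is not identically zero.
Otherwise $\mu=0$, and $H$, written in terms of $v$, $\kappa$, $p_r$, $p_e$, has no term $e\kappa^2$.
On the invariant set $e=e'=e''=0$, the point $x$ then moves with unit speed and acceleration
$\pm\kappa Fv$.
Along such curves, every $f\in V$ satisfies \eqref{e:ode}, with $q$ replaced by a function of degree
at most one in $\kappa$.
At a zero of $f$, the coefficient of $\kappa^2$ in this equation is $df(F^2v)$.
Hence $F^2=0$, which is impossible for a nonzero skew-symmetric operator.

The cubic part of the equation $h'''=0$ says that the symmetrized third covariant derivative of $h$
with respect to $G$ vanishes.
Together with the Ricci identity, this expresses the third derivatives of $h$ through lower ones.
Pass to Taylor series at a point where $\det G$ is a nonzero series.
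Such a system has a finite-dimensional space of solutions in the field of fractions of the ring of
formal series. Hence $\bigoplus_{j\ge 1}J_j$ is finite-dimensional.
Let $n$ be the largest charge that occurs.

In the rest of the proof, all functions and differentials are evaluated at $e=0$.
If $h\in J_j$ vanishes at a point, then $h\circ h$ is there a positive multiple of $|\nabla h|^2$.
It follows that $\dim J_j\le 1$ whenever $j\ge 1$ and $J_{2j}=0$.
By Lemma \ref{l:noconf}, the functions $P(f,f)$ are not all proportional.
So $\dim J_2\ge 2$, and $n\ge 4$.

Let $u$ span $J_n$, and let $\tau\ne 0$ have the largest charge $j$ smaller than $n$.
If $h\circ V=0$, then the corresponding solution satisfies $\nabla h=hb$.
This holds for $u$. It cannot also hold for $\tau$, since $(n-j)a$ is not closed.
Therefore $j=n-1$, and $V_0=\{k\in V:\tau\circ k=0\}$ is a hyperplane in $V$.

Work on a connected open set where $u\tau\ne 0$.
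The differentials $du$, $d\tau$ span a $G$-isotropic plane $\Pi$.
Pairing it with $de$ and with $dV$, we see that it meets $\ker G$ trivially.
By \eqref{e:H0}, the form $G$ must then have signature $(m+1,2)$.
So $\dim\Pi^\perp=m+1$, and $G$ is nonnegative on $\Pi^\perp$, with kernel $\Pi$.
Note that, by homogeneity, an element $h\in J_i$ with $dh\in\Pi$ everywhere has the form
$c\,u(\tau/u)^{n-i}$.

For $k\in V_0$, let $k_i$ be its $i$-th Jordan power. All $dk_i$ lie in $\Pi^\perp$.
The Cauchy--Schwarz inequality gives $k_{2i}^2\le k_{2i-2}k_{2i+2}$ for $i\ge 2$.
Since $k$ is nilpotent, $k_4=0$. Thus $dk_2\in\Pi$, and $k_2=c\,u(\tau/u)^{n-2}$.
Since $\Phi$ is an immersion, $dV_0$ has dimension at least $m$.
Hence we can choose $k\ne 0$ so that $dk\in\Pi$ at one point.
Then $c=0$, so $dk\in\Pi$ everywhere, and $k/u$ is a nonzero multiple of $(\tau/u)^{n-1}$.
Along a trajectory, $k/u$ is a rational function of degree at most two, while $n-1\ge 3$.
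So $\tau/u$ is constant along the trajectories in $\Sigma$.
It has charge $-1$, and therefore $a$ is locally exact, a contradiction.
\end{proof}

We can now prove the first part of the Main Theorem.
Locally, after multiplying $w$ by a function on $M$, we have $a=0$ in \eqref{e:H}.
By Theorem \ref{t:amb}, we may take $H$ independent of $\kappa$. Set $w=1$.
The formal manifold with coordinates $(x,r,e)$ has dimension $m+2$, and $G$ is Lorentzian on it.
Let $J$ be the Jordan algebra of all its functions $h$ of weight one with $h'''=0$.
Restriction to $e=0$ maps $J$ to the space of solutions of \eqref{e:ode}, with kernel $\R e$.
So $J$ is finite-dimensional.

Define a map $\iota=(y,\xi)$ to $J^*\times J^*$ as follows: $y(h)$ is the value of $h$, and
$\xi(h)$ is the value of $h''$ at zero momenta. In particular, $\xi(e)=U$.
Since $J$ contains $e$ and $V$, the map $y$ is an immersion, and the $G$-gradients of the elements
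of $J$ span all tangent spaces.
By Lemma \ref{l:jordan}, the map $\iota$ takes the gradient of $f$ to the field $\Lc_f$ of \eqref{e:L}.
It therefore takes commutators to commutators.
Hence, at every point of $\{e=0\}$, the image of $d\iota$ is the tangent space of an orbit.
The hypersurface $\{e=0\}$ is connected, so it is mapped to a single orbit $\Oc$ of dimension $m+2$.
Locally, its image is the hypersurface $y(e)=0$ of $\Oc$.

By \eqref{e:H0}, on $\{e=0\}$ we have $U=-1/(2r)$, and $G^{-1}$ restricts to $rg$.
Thus $g=-2\xi(e)G^{-1}$ is a Jordan metric.
The map $\Phi$ is its canonical map followed by the projection dual to the inclusion $V\subset J$.

\section{Jordan metrics}
\label{s:jord}
The following proposition completes the proof of the Main Theorem.

\begin{prop}
The canonical map of a Jordan metric is a conic map.
\end{prop}

\begin{proof}
The form $y(f\circ h)=\Lc_fy(h)$ has rank $\dim\Oc$.
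Hence $y$ immerses $\Oc$, and the canonical map is an immersion.
Consider the Hamiltonian $H=\frac12G+U$ on $T^*\Oc$, where $U=\xi(e)$, and write $e$ for $y(e)$.
The reduction of $T^*\Oc$ at $e=e'=0$ is the cotangent bundle of the space of generators, and
$H/(-2U)$ descends to $\frac12(|p|_g^2-1)$.
So the geodesics of $g$ are the projections of the trajectories with $e=e'=H=0$.
It suffices to show that $y'''=0$.

Represent the momentum by $p\in J$, and $dU$ by $z\in J$.
Then $y(z\circ k)=\Lc_kU=-\xi(k)$ for all $k$.
The velocity is $\Lc_p$, and $p'=-\frac12p^2-z$.
Writing $L_p$ for multiplication by $p$, we find
\begin{align*}
y(h)''&=y\bigl(L_p^2h-\tfrac12L_{p^2}h\bigr)+\xi(h),\\
y(h)'''&=\tfrac12\,y\bigl((2L_p^3-3L_pL_{p^2}+L_{p^3})h\bigr)-y\bigl([L_p,L_h]z\bigr).
\end{align*}
The operator in the first term is zero by the linearized Jordan identity \cite[Chapter II]{FK}.
Up to sign, the second term is $[\Lc_p,\Lc_h]U=\xi(p\circ h-h\circ p)=0$.
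\end{proof}

We conclude with two families of examples.
Let $A=\bigoplus A_i$ be a sum of simple Euclidean Jordan algebras, identified with its dual by the
trace form.
Consider the elements $y=(y_i)$ such that $y_i$ is nonnegative and has a prescribed rank.
They form an orbit on which $g_B=G^{-1}$ is positive definite \cite{CJS}.
Up to a constant factor, this is the Bures metric.
We may take $\xi_i=k_iy_i^{-1}$ with a constant $k_i$ if $y_i$ has full rank, and $\xi_i=0$ otherwise.

For $J=\R\oplus A$, take $y(1)=\rho<0$ and $\xi(1)=c_0/\rho$ on the first summand.
We obtain the metric
$$
2\Bigl(c_0-\sum k_i\tr y_i^{-1}\Bigr)g_B\qquad\text{on the hypersurface } \tr y=1.
$$
If $A$ is simple and the rank is one, these are the spheres and projective spaces with their
symmetric metrics.
Higher ranks, with all $k_i=0$, give the Bures metrics on density matrices.

For $J=\R[\varepsilon]/(\varepsilon^2)\oplus A$, take $y(1)=\rho$, $y(\varepsilon)=\tau$,
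$\xi(1)=c_1\rho/\tau^2-c_0/\tau$ and $\xi(\varepsilon)=-c_1/\tau$ on the first summand.
We obtain the metric
$$
2\Bigl(c_0+c_1\tr y-\sum k_i\tr y_i^{-1}\Bigr)g_B
$$
on the orbit itself.
Real symmetric matrices of rank one give the harmonic oscillator, the light cone of a spin factor
gives the Kepler problem, and $A=\R^m$ gives the Smorodinsky--Winternitz system.
In both families, the metric is taken where the factor in front of $g_B$ is positive.

\end{document}
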